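# Bose-Einstein condensation of interacting bosons on inhomogeneous complex networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free bosons can condense on a network through a hidden region of its spectrum. We determine what becomes of this mechanism in the Bose-Hubbard model, with a repulsion that stays fixed in the thermodynamic limit. On every finite graph, with adjacency matrix $A$, we bound the density from both sides in terms of the positive solution of $\Phi^3=1+A\Phi$. We also prove that neighbouring, highly occupied sites are phase coherent. On sparse networks, a finite fraction of the bosons collects on a vanishing fraction of the sites if and only if $\Phi^2$ is not uniformly integrable. Scale-free random graphs with degree exponent $\gamma$ then show three regimes. For $\gamma<7/3$ condensation is complete and localized at every temperature. For $7/3\le\gamma\le3$ there is an extended condensate at every temperature. For $\gamma>3$ condensation is absent at high temperature or low filling.

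## I. Introduction

Optical lattices and Josephson junction arrays make it possible to place bosons on networks of chosen shape. This raises the question of when geometry alone can produce Bose-Einstein condensation (BEC).

For free bosons on graphs of bounded degree, an answer was given by Burioni, Cassi, Rasetti, Sodano and Vezzani [1]. Condensation occurs if the exponent governing the bottom of the density of states exceeds two. It also occurs if there is a *hidden spectrum*, that is, low-lying states of vanishing spectral weight. The second mechanism, illustrated by the comb, concentrates the bosons on a vanishing fraction of the sites. Later work constructed the infinite-volume states of the free gas and related them to transience [2,3].

The extension to interacting bosons was left open in [1]. We consider the Bose-Hubbard Hamiltonian with on-site repulsion,

$$H=-t\sum_{x,y}A_{xy}a_x^\dagger a_y+U\sum_x n_x^2+\lambda\sum_x n_x,\qquad t,U>0,\tag{1}$$

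where $-\lambda$ is the chemical potential.

On inhomogeneous networks this model has been studied by approximate and numerical methods [4,5]. The closest work is that of Halu, Ferretti, Vezzani and Bianconi [5]. In zero-temperature mean-field theory, they found that the Mott phase disappears on annealed networks when the second moment of the degree diverges. On quenched networks they found that it disappears when the largest eigenvalue of $A$ diverges. The divergence of the second moment is known to give an infinite critical temperature in the Ising model [6].

The rigorous proofs of interacting BEC that we know of concern homogeneous or periodic systems, such as hard-core bosons at half filling [7] and the dilute continuum gas [8]. Density and clustering bounds for (1) are known on lattices at high temperature or small hopping [9].

Here we treat (1) on arbitrary graphs, with no small parameter and no bound on the degrees. A nonlinear eigenvector $\Phi$ takes over the role of the spectrum. It gives a necessary and sufficient condition for the localization which, in the free gas, signals a hidden spectrum. It also gives sufficient conditions for BEC and for its absence.

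On scale-free graphs these conditions yield two sharp exponents. Condensation occurs at all temperatures and fillings exactly when $\gamma\le3$, which establishes on quenched graphs the threshold found in [5] for annealed ones. The condensate is localized exactly when $\gamma<7/3$. We have not found this second threshold in the literature.

Section II fixes the notation and introduces $\Phi$. Section III derives the general theorem. Section IV applies it to scale-free graphs, and Section V gives further examples.

## II. Graphs, condensation and localization

Let $G$ be a finite simple graph with $M$ sites, degrees $k_x$ and distance $d(x,y)$. We write $x\sim y$ for neighbours. At temperature $T=1/\beta$ the state is $\omega=e^{-\beta H}/Z$, with expectation $\langle\cdot\rangle$. We set

$$\Gamma_{xy}=\langle a_x^\dagger a_y\rangle,\qquad \rho_x=\Gamma_{xx},\qquad r_x=1+\rho_x .$$

As in [1], the thermodynamic limit is taken at fixed filling $f$, so $\lambda$ is determined by $\sum_x\rho_x=fM$. The *condensate fraction* is $\nu=\|\Gamma\|/(fM)$, and BEC means $\liminf\nu>0$. This is the Penrose-Onsager definition, which requires macroscopic occupation of a single orbital.

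Along a sequence of graphs, a function $g\ge0$ on the sites is *uniformly integrable* (UI) if

$$\lim_{K\to\infty}\sup_M M^{-1}\sum_{x:\,g_x>K}g_x=0 .$$

The sequence is *sparse* if $k$ is UI. The gas is *localized* if $\rho$ is not UI. Equivalently, along a subsequence, $o(M)$ sites hold a finite fraction of the bosons.

To measure phases we write $a_x=E_x\sqrt{n_x}$, where $E_x$ lowers $n_x$ by one with amplitude one. Let $P_x$ project onto $n_x=0$, so that $E_xE_x^\dagger=1$ and $E_x^\dagger E_x=1-P_x$. The vectors

$$u_x=E_x\,\omega^{1/2}$$

belong to the space of real Hilbert-Schmidt matrices, and $(u_x,u_y)=\langle E_x^\dagger E_y\rangle$.

The geometry enters through the positive solution of

$$\Phi_x^3=1+\sum_{y\sim x}\Phi_y .\tag{2}$$

A solution is obtained by monotone iteration from $\Phi=1$. It satisfies $(1+k_x)^{1/3}\le\Phi_x\le(1+\max k)^{1/2}$. For $\psi>0$ and $K\ge1$ we have the comparison principle

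$$\psi^3\le K^2(1+A\psi)\ \Rightarrow\ \psi\le K\Phi,\qquad K^2\psi^3\ge1+A\psi\ \Rightarrow\ \Phi\le K\psi .\tag{3}$$

Indeed, if $\theta=\max\psi/\Phi\ge1$, the first hypothesis at a maximizing site gives $\theta^3\le K^2\theta$. The second implication is proved in the same way. In particular $\Phi$ is unique.

Finally, a graph with $n$ sites is *$\delta$-robust* if it has at most $n/\delta$ links and, after the removal of any $\delta n$ links, still has a component with at least $\delta n$ sites.

## III. Interacting bosons on complex networks: the general theorem

We fix $T_0>0$ and $\lambda_0\ge1$, and assume $T\le T_0$ except in III.E. The positive constants $c,C$ depend only on $t,U,T_0,\lambda_0$, and never on the graph. We write $\lambda_+=\max(\lambda,0)$. All traces below converge, since $H$ grows quadratically with the particle number.

### A. Equilibrium inequalities

By the Dyson expansion, the entries of $e^{-\beta H}$ in the occupation basis are power series in the hopping amplitudes with nonnegative coefficients. Hence $\omega(n,n')\ge0$ and $\Gamma_{xy}\ge(u_x,u_y)\ge0$. Moreover, attaching a phase to the hopping on a link cannot increase $Z$. This is the diamagnetic inequality.

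We use the energy-entropy inequality [10],

$$\langle Y^\dagger[H,Y]\rangle\ge T\langle Y^\dagger Y\rangle\ln\frac{\langle Y^\dagger Y\rangle}{\langle YY^\dagger\rangle}\ge T\langle[Y^\dagger,Y]\rangle ,\tag{4}$$

which is Jensen's inequality in an eigenbasis of $H$. We have

$$[H,a_x]=t\sum_{y\sim x}a_y-\big(\lambda+U(2n_x+1)\big)a_x .$$

The choices $Y=a_x$ and $Y=a_x^\dagger$ therefore give

$$\lambda\rho_x+U\rho_x^2\le T+t\sum_{y\sim x}\Gamma_{xy}\le T+t\sqrt{\rho_x}\,(A\sqrt\rho)_x,\tag{5}$$

$$t\sum_{y\sim x}\Gamma_{xy}+Tr_x\ln(1+1/\rho_x)\le\lambda r_x+2U\langle(n_x+1)^2\rangle .\tag{6}$$

Adding (4) for $Y=\sum g_xa_x$, with $g$ real, and for its adjoint gives

$$t(g,Ag)\le\sum_xV_xg_x^2,\qquad V_x=\lambda+U(4\rho_x+1).\tag{7}$$

In particular $V_x\ge0$, so at filling $f$ we have $\lambda\ge-U(4f+1)$.

The diamagnetic inequality has a local consequence. Suppose that $X$ and $F$ conserve the particle number, that $\|F\|\le1$, and that ${\rm Tr}\,e^{-\beta(H+X)}\le Z$. Then

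$$-\langle F^\dagger XF\rangle\le\langle F^\dagger[H,F]\rangle+T .\tag{8}$$

To prove this, let $p=\langle F^\dagger F\rangle>0$. The states $\sigma=F\omega F^\dagger/p$ and $\sigma'=\omega^{1/2}F^\dagger F\omega^{1/2}/p$ have the same entropy. Since $\sigma'\le\omega/p$, this entropy is at least $\beta\,{\rm Tr}\,\sigma'H+\ln Z+\ln p$. The Gibbs variational principle for $H+X$ then gives

$${\rm Tr}\,\sigma(H+X)\ge{\rm Tr}\,\sigma'H+T\ln p .$$

Multiplying by $p$ and using $p\ln p\ge-1$ gives (8).

### B. The occupation of a single site

We show that $p_m={\rm Prob}(n_x=m)$ is log-concave. The argument follows the Lee-Yang method for quantum systems and its polynomial formulation [11].

Call a polynomial *stable* if it is identically zero or has no zeros when all variables have positive real part. We need the following theorem of Borcea and Brändén [12, Theorem 3.2]. A linear map $\mathcal T$ on polynomials of degree at most $d$ in each variable $z_i$ preserves stability if $\mathcal T[\prod_i(1+z_iv_i)^d]$ is stable in $(z,v)$.

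Represent $a_y^\dagger$ by $z_y$ and $a_y$ by $\partial/\partial z_y$. Apply $e^{-\beta H}$ to the stable polynomial $\prod_y(1+z_yz_y'/L)^L$, with $L$ an integer. Each Trotter factor preserves stability:

- The hopping factor is the substitution $z\mapsto e^{\epsilon tA}z$, whose matrix has nonnegative entries.
- An on-site factor multiplies $z_y^m$ by $e^{-\epsilon(Um^2+\lambda m)}$. By Laguerre's theorem on multiplier sequences [13], $\sum_m\binom dm e^{-\epsilon(Um^2+\lambda m)}s^m$ has only negative zeros. The criterion applies, because a product of two numbers with positive real part is never negative.

By Hurwitz's theorem the resulting polynomial is stable. It is the kernel of $e^{-\beta H}D_L$, where $D_L$ is diagonal and increases to the identity as $L\to\infty$.

The trace over site $y$ is the map $z_y^m(z_y')^{m'}\mapsto m!\,\delta_{mm'}$. It also preserves stability, since $\sum_m\binom dm^2m!\,s^m$ is a reversed Laguerre polynomial and has only negative zeros.

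After tracing out all $y\ne x$ and dividing by $Z$, we obtain a stable polynomial $\sum_mp_m^{(L)}(z_xz_x')^m/m!$, with $p_m^{(L)}\to p_m$. Thus $\sum_m p_m^{(L)}s^m/m!$ has only real zeros. Newton's inequalities give $p_m^2\ge p_{m-1}p_{m+1}$ in the limit.

The tails $F_j={\rm Prob}(n_x\ge j)$ are then log-concave too, so $F_{ij}\le F_j^i$. It follows that $r_x=\sum_{m\ge0}F_m\le j/(1-F_j)$. Also $F_j\le1/2$ for $j\ge2r_x$. Writing $m_x=n_x+1$, we obtain

$${\rm Prob}(m_x\le s)\le\frac{s}{r_x},\qquad\langle m_x^{-1}\rangle\le\frac{1+\ln r_x}{r_x},\qquad\langle m_x^j\rangle\le C_jr_x^j,\tag{9}$$

with absolute constants $C_j$.

### C. Phase coherence along a link

Let $x\sim y$ and $r=\min(r_x,r_y)$, and assume $\lambda\le\lambda_0r$. We prove

$$\|u_x-u_y\|\le Cr^{-1/16}.\tag{10}$$

Put $b=a_x^\dagger a_y$, $S=E_x^\dagger E_y$ and

$$R=\langle\sqrt{m_xm_y}\rangle,\qquad R_0=\sqrt{r_xr_y},\qquad\Theta=\Big\langle\sqrt{m_x/m_y}+\sqrt{m_y/m_x}\Big\rangle .$$

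Cauchy-Schwarz and (9) give $R\le R_0$ and $\Theta\le CR_0r^{-1/2}$.

The operators $b$, $S^\dagger b$, $bS$ and $S^\dagger bS$ shift the occupation numbers by fixed amounts. Their nonzero entries are, respectively,

$$\sqrt{(n_x+1)n_y},\quad\sqrt{(n_x+1)n_y},\quad\sqrt{(n_x+2)(n_y-1)},\quad\sqrt{(n_x+2)(n_y-1)} .$$

Using $2\omega(n,n')\le\omega(n,n)+\omega(n',n')$, we find

$$\langle S^\dagger b\rangle\ge R-\Theta,\qquad\langle bS\rangle\le R+\Theta,\qquad\langle S^\dagger bS\rangle=\Gamma_{xy}+O(\Theta).\tag{11}$$

**Twisting the link.** Apply (8) with $X=t(1-e^{i\alpha})b+{\rm h.c.}$ and $F=(1-e^{-i\alpha}S)/2$, where $\eta=1-\cos\alpha\in(0,1]$. All the expectations in (11) are real, so the left side of (8) equals

$$\frac{t\eta}2\Big[(3-2\eta)\langle S^\dagger b\rangle-\langle bS\rangle-\langle b\rangle-\langle S^\dagger bS\rangle\Big]\ge t\eta\big[(1-\eta)R-\Gamma_{xy}-C\Theta\big].$$

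The right side is $T+\frac14\langle S^\dagger[H,S]\rangle$. Adding the same inequality with $x$ and $y$ exchanged gives

$$R-\Gamma_{xy}\le\eta R+C\Theta+\frac{T+\Delta/8}{t\eta},\qquad\Delta=\langle S^\dagger[H,S]\rangle+\langle S[H,S^\dagger]\rangle .\tag{12}$$

**Bounding $\Delta$.** Let $S_0=E_x^\dagger P_y$, so that $S^\dagger S+S_0^\dagger S_0=1$. Define $\mathcal C(Y)=S^\dagger YS+S_0^\dagger YS_0$, and let $\mathcal C'$ be the same map with $x$ and $y$ exchanged. By (4), $\langle S_0^\dagger[H,S_0]\rangle\ge-T$. Hence

$$\Delta\le2T+\langle\mathcal C(H)+\mathcal C'(H)-2H\rangle .$$

Terms of $H$ involving neither site cancel. The link $xy$ contributes $O(\Theta)$ by (11). A term $Y$ involving $x$ but not $y$ contributes

$$E_xYE_x^\dagger+E_x^\dagger YE_x+P_xYP_x-2Y .$$

For the on-site energy this is at most $2U+\lambda_+P_x$. In a hopping term, it replaces the entry $\sqrt{m+1}$ of $a_x^\dagger$ by $\sqrt{m+2}+\sqrt m-2\sqrt{m+1}$, whose modulus is at most $(m+1)^{-3/2}$. The hopping at $x$ thus contributes at most $2\sum_m(m+1)^{-3/2}j_m$, where

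$$j_m=t\sum_{z\sim x}\big\langle\,|m+1\rangle\langle m|_x\,a_z\big\rangle\ge0 .$$

This sum has to be bounded independently of $k_x$. Apply (4) to $Y=\sum_m(m+1)^{-1/2}|m+1\rangle\langle m|_x$. Computing $\langle Y^\dagger HY\rangle-\frac12\langle Y^\dagger YH+HY^\dagger Y\rangle$ gives

$$\Big\langle\frac{\lambda+U(2n_x+1)}{n_x+1}\Big\rangle-\sum_m\frac{j_m}{(m+2)\sqrt{m+1}}\ge-T .$$

The hopping contribution is therefore at most $4(T+2U+\lambda_+\langle m_x^{-1}\rangle)$. The same bounds hold at $y$. By (9) and $\lambda\le\lambda_0r$,

$$\Delta\le C(1+\ln r+\Theta)\le CR_0r^{-1/2}.$$

Taking $\eta=r^{-1/4}$ in (12), we obtain $R-\Gamma_{xy}\le CR_0r^{-1/4}$.

**Removing the amplitudes.** For a configuration $n$ with $n_y\ge1$, let $n'$ be obtained by moving one boson from $y$ to $x$. Put

$$b(n)=\sqrt{(n_x+1)n_y},\qquad q(n)=\omega(n,n)+\omega(n',n')-2\omega(n,n')\ge0 .$$

Then $\sum q(n)=\|u_x-u_y\|^2$ and $\sum b(n)q(n)\le2(R-\Gamma_{xy})$. If $b(n)<\epsilon R_0$, then $n_x+1<\epsilon r_x$ or $n_y<\epsilon r_y$. So by (9),

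$$\sum_{b(n)<\epsilon R_0}\big[\omega(n,n)+\omega(n',n')\big]\le4(\epsilon+1/r).\tag{13}$$

Thus $\|u_x-u_y\|^2\le4(\epsilon+1/r)+Cr^{-1/4}/\epsilon$. The choice $\epsilon=r^{-1/8}$ proves (10).

Inequality (13) does not need $x\sim y$. For any $x\neq y$ it gives

$$\Gamma_{xy}=\sum b(n)\omega(n,n')\ge\epsilon R_0\big[(u_x,u_y)-2(\epsilon+1/r)\big].$$

Since $\|u_x\|^2\ge1-1/r_x$, the choice $\epsilon=1/16$ yields

$$r_x,r_y\ge16,\quad\|u_x-u_y\|\le\tfrac12\quad\Longrightarrow\quad\Gamma_{xy}\ge\sqrt{r_xr_y}/64 .\tag{14}$$

This is trivially true for $x=y$ as well.

### D. The density profile

Let $\psi=\sqrt r$, taken site by site. If $\lambda\ge-\lambda_0$, then (5) gives $\psi^3\le C(\psi+A\psi)$, and hence $\psi^3\le C(1+A\psi)$. By (3),

$$r_x\le C\Phi_x^2 .\tag{15}$$

For the lower bound we need a Harnack inequality. Let $\varepsilon_i$ be the eigenvalues of $H$, $\omega_i$ their Gibbs weights, and $\varepsilon_{ji}=\varepsilon_j-\varepsilon_i$. The derivation of (7) shows that

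$$V_x=\sum_{i,j}\omega_i|(a_x)_{ji}|^2\,\varepsilon_{ji}\,(1-e^{-\beta\varepsilon_{ji}}).$$

Since $|\varepsilon|\le T+2\varepsilon(1-e^{-\beta\varepsilon})$ for all real $\varepsilon$,

$$\sum_{i,j}\omega_i|(a_x)_{ji}|^2|\varepsilon_{ji}|\le T\rho_x+2V_x\le C(\lambda_++r_x).$$

By Cauchy-Schwarz, for any site $o$,

$$|\langle a_o^\dagger[H,a_x]\rangle|^2\le C(\lambda_++r_o)(\lambda_++r_x).$$

Insert the formula for $[H,a_x]$ and use the moments in (9). If $\lambda\le\lambda_0r_o$, the result is

$$\sum_{y\sim x}\Gamma_{oy}\le C(\lambda_++r_x)\sqrt{r_xr_o}.\tag{16}$$

When $o$ is a neighbour of $x$, keeping only the term $y=o$ gives

$$r_o\le C(\lambda_++r_x)^3 .\tag{17}$$

Now assume $\lambda\le\lambda_0$, so that $V_y\le C_0r_y$ for a constant $C_0$. Test (7) with $g_x=1$, $g_y=t/(C_0r_y)$ for $y\sim x$, and $g=0$ elsewhere. This gives

$$\sum_{y\sim x}1/r_y\le Cr_x .\tag{18}$$

Choose $K$ so large that (10) and (14) apply to every link whose two ends have $r\ge K$. There are two cases.

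- If $r_x<K$, then (17) bounds $r_y$ for all neighbours $y$, and (18) then bounds $k_x$. So $(A\psi)_x\le C$.
- If $r_x\ge K$, then by (18) at most $CKr_x$ neighbours have $r_y<K$. For the others, (14), (6) and (9) give $\sum\psi_x\psi_y\le64\sum_{y\sim x}\Gamma_{xy}\le Cr_x^2$.

In both cases $1+A\psi\le C\psi^3$ at $x$. By (3), $r_x\ge c\,\Phi_x^2$.

### E. Decay of correlations

Here $T\ge T_1>0$ is arbitrary and $\lambda>0$. Fix $\epsilon,s\in(0,1)$ and put $L=e/\epsilon$. Constants now depend on $t,U,T_1,\epsilon,s$.

Consider any model in which each link has hopping $t$ or $Lt$. Inequality (5) holds with $t$ replaced by $Lt$. For $\chi=\sqrt{\rho/T}$ it gives

$$\lambda\chi_x^2+UT_1\chi_x^4\le1+Lt\chi_x(A\chi)_x .$$

Applying (3) to $\max(\chi,1)$ yields $\chi\le C\Phi$. Reinserting this bound, we get

$$\beta\rho_x\le C\Phi_x^2,\qquad\beta\rho_x\le C\Phi_x^4/\lambda .\tag{19}$$

Let $d(x,y)\ge\ell$, and expand $Z\Gamma_{xy}$ in the hopping amplitudes. By particle conservation, in each nonzero term the links that are used connect $x$ to $y$. They therefore contain a self-avoiding path $\pi$ of $\ell$ links starting at $x$.

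Define $K$ by $K^s=\epsilon^{-2}$. Let $\pi_0$ be the set of links of $\pi$ whose two ends have $\Phi\le K$. Denote by a superscript $\pi$ the model with hopping $Lt$ on $\pi_0$. Every term that uses all links of $\pi$ is multiplied by at least $L^{|\pi_0|}$ in that model, so

$$Z\Gamma_{xy}\le\sum_\pi L^{-|\pi_0|}Z^\pi\Gamma^\pi_{xy}.$$

Convexity of $\ln Z$ and (19) give

$$\ln\frac{Z^\pi}Z\le2\beta Lt\sum_{\{z,z'\}\in\pi_0}\Gamma^\pi_{zz'}\le\frac{CK^4}\lambda|\pi_0| .$$

This is at most $|\pi_0|$ once $\lambda$ exceeds a constant $\lambda_1$. Also $\Gamma^\pi_{xy}\le CT\Phi_x\Phi_y$ by (19). Each site with $\Phi>K$ removes at most two links from $\pi_0$, so $\epsilon^{|\pi_0|}\le\epsilon^\ell\prod_{z\in\pi}\Phi_z^s$. This proves part (c) of the following theorem, which collects the results so far.

**Theorem 1.** *On every finite graph the following hold, with constants independent of the graph.*

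*(a) If $T\le T_0$, then $r_x\le C\Phi_x^2$ for $\lambda\ge-\lambda_0$, and $r_x\ge c\,\Phi_x^2$ for $\lambda\le\lambda_0$.*

*(b) If $T\le T_0$, $x\sim y$ and $\lambda\le\lambda_0\min(r_x,r_y)$, then $\|u_x-u_y\|\le C\min(r_x,r_y)^{-1/16}$.*

*(c) Given $T_1>0$ and $\epsilon,s\in(0,1)$, there are $\lambda_1$ and $C$ such that, for $T\ge T_1$, $\lambda\ge\lambda_1$ and $d(x,y)\ge\ell$,*

$$\Gamma_{xy}\le CT\,\Phi_x\Phi_y\,\epsilon^\ell\sum_\pi\prod_{z\in\pi}\Phi_z^s .$$

*The sum runs over self-avoiding paths of $\ell$ links starting at $x$.*

### F. Conditions for localization and condensation

We now fix $f$ and consider a sparse sequence of graphs.

**Theorem 2.** *(a) For any $t,U,T,f>0$, the gas is localized if and only if $\Phi^2$ is not UI.*

*(b) Let $\Phi^2$ be UI. Suppose there is $\delta>0$ such that, for each $K$ and all large $M$, the sites with $\Phi\ge K$ contain a $\delta$-robust subgraph with at least $c_KM$ sites, where $c_K>0$. Then BEC occurs for all $t,U,T,f>0$. If the hypothesis is only assumed for $K=1$, BEC occurs for all $t,U,T>0$ when $f$ is large enough.*

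*Proof of (a).* Since $\lambda\ge-U(4f+1)$, Theorem 1(a) shows that $\rho$ is UI whenever $\Phi^2$ is.

For the converse, call $x$ *heavy* if $k_x>K$, or if $\rho>K$ at $x$ or at one of its neighbours. Only $O(M/K)$ sites have $k>K$ or $\rho>K$. By sparseness, the fraction of heavy sites tends to zero as $K\to\infty$, uniformly in $M$. At all other sites, (5) gives

$$\lambda\rho_x\le T+tK^2 .\tag{20}$$

If $\rho$ is UI, the heavy sites hold at most $fM/2$ bosons for large $K$. Then (20) bounds $\lambda$ from above, and Theorem 1(a) shows that $\Phi^2$ is UI.

*Proof of (b).* We first show that if $\lambda\le\lambda_0$ and a $\delta$-robust subgraph on $n$ sites has $r_x\ge K'$ throughout, with $K'$ large, then

$$\|\Gamma\|\ge\delta^2n/16 .\tag{21}$$

We use random hyperplanes, as in [14]. Let $\vartheta_{xy}$ be the angle between $u_x$ and $u_y$. A uniformly random hyperplane through the origin, in the span of the $u_x$, separates them with probability $\vartheta_{xy}/\pi$. Take $j$ independent hyperplanes, where $(2/3)^j\le\delta^2/4$.

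By Theorem 1(b), for large $K'$ the expected number of links that are cut is at most $\delta n/2$. So with probability at least $1/2$, some $\delta n$ sites lie in a single cell. Therefore

$$\sum_{x,y}(1-\vartheta_{xy}/\pi)^j\ge\delta^2n^2/2 .$$

Pairs with $\vartheta_{xy}\ge\pi/3$ contribute at most $\delta^2n^2/4$. Hence at least $\delta^2n^2/4$ ordered pairs have $\vartheta_{xy}<\pi/3$, and for these $\Gamma_{xy}\ge(u_x,u_y)\ge1/4$. Testing $\Gamma$ on the indicator of the subgraph gives (21).

Under the first hypothesis, $\lambda$ is bounded by the proof of (a). So $r\ge c\,\Phi^2$, and (21) applies with $K$ large. Under the second hypothesis, (15) forces $\lambda\to-\infty$ as $f\to\infty$, uniformly in $M$. Then $V_x\ge0$ makes every $r_x$ large, and (21) applies again. ∎

## IV. BEC on scale-free graphs

Let $\gamma>2$, $\tau=\gamma-1$ and $\kappa>0$. In the Chung-Lu graph [15], the sites $x=1,\dots,M$ have weights $w_x=(M/x)^{1/\tau}$. They are linked independently with probabilities

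$$p_{xy}=\min(1,\kappa w_xw_y/M).$$

The limiting degree distribution decays as $k^{-\gamma}$. The largest eigenvalue of $A$ is at least $\sqrt{\max k}$ and diverges for every $\gamma$, so its divergence cannot distinguish the regimes below.

We write "whp" for "with probability tending to one". Constants may now depend on $f,\kappa,\gamma$.

**Theorem 3.** *Fix $t,U,T,f,\kappa>0$.*

*(i) If $2<\gamma<7/3$, then $\nu\to1$ in probability. Whp all but $o(M)$ of the bosons occupy a set of $o(M)$ sites.*

*(ii) If $7/3\le\gamma\le3$, then $\nu\ge c>0$ whp.*

*(iii) If $\gamma>3$, then $\nu\to0$ in probability when $T$ is large at fixed $f$, or $f$ is small at fixed $T$. If also $\kappa(\gamma-1)>\gamma-3$, then $\nu\ge c>0$ whp for $f$ large at fixed $T$.*

*For all $\gamma\ge7/3$ the gas is not localized: whp, for every $K$, at most $CMK^{-9/8}$ sites have $\rho_x>K$. Statements (i) and (ii) hold uniformly for $0<T\le T_0$.*

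### A. Degree estimates

Put $\bar\tau=\min(\tau,4/3)$ and $D(W)=W^{2-\bar\tau}$. For $W\ge1$,

$$\sum_{w_x>W}w_x\le CMW^{1-\bar\tau},\qquad\sum_{w_x\le W}w_x^2\le CMD(W).$$

Let $k_y(W)$ be the total weight of the neighbours of $y$ that have weight at most $W$. Whp, for all $y$ and $W=1,2,4,\dots$,

$$k_y\le Cw_y+\zeta_y,\qquad k_y(W)\le Cw_yD(W)+W\zeta_y(W),\tag{22}$$

where each family $\zeta\ge0$ satisfies $\sum_y\zeta_y^2\le CM$ and $\max_y\zeta_y\le3\ln M$.

To see this, let $X$ be $k_y$ or $k_y(W)/W$, and put $\zeta_y=(X-2\mathbb EX)_+$. Since $X$ is a sum of independent variables in $[0,1]$, we have $\mathbb P(\zeta_y>s)\le e^{-s}$. This gives the bound on the maximum.

The variables $\zeta_y$ and $\zeta_{y'}$ share only one link, which changes each by at most one. Hence ${\rm Cov}(\zeta_y^2,\zeta_{y'}^2)\le Cp_{yy'}$, and $\sum\zeta_y^2$ has mean and variance $O(M)$. Chebyshev's inequality finishes the argument, since only $O(\ln M)$ values of $W$ matter. In particular, (22) shows that the graphs are sparse.

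### B. Absence of localization for $\gamma\ge7/3$

Here $D(W)=W^{2/3}$. Let $X_q=\{x:\Phi_x>q\}$ and ${\rm vol}(X)=\sum_{x\in X}(w_x+k_x)$. Define

$$Q=\max\Big(1,\ \sup_{q>0}q^{3/4}\,{\rm vol}(X_q)/M\Big).$$

We show that (22) implies $Q\le C$. Integrating the tail gives

$$\sum_y(w_y+k_y)\min(\Phi_y,q^3)\le4MQq^{3/4}.\tag{23}$$

If $q\ge2$ and $x\in X_q$, then (2) gives $\sum_{y\sim x}\min(\Phi_y,q^3)\ge q^3/2$. Summing over $x$,

$$|X_q|\le8MQq^{-9/4}.\tag{24}$$

This also holds trivially for $q<2$.

If $q<2$ or $q^{9/4}<Q$, then ${\rm vol}(X_q)\le CM\le CMQ^{1/3}q^{-3/4}$. Otherwise, let $W$ be the power of two with $W\le q^{9/4}/Q<2W$.

Take $C_1$ larger by one than the constant in (22). The sites with $w_x>W$ or $k_x>C_1W$ have total weight at most

$$CMW^{-1/3}+CM/W\le CMQ^{1/3}q^{-3/4}.$$

Put $v=q^3/(4C_1W)$, so that $v\ge cQq^{3/4}$. For any remaining $x\in X_q$, the neighbours outside $X_v$ contribute at most $q^3/4$ to $\sum_{y\sim x}\min(\Phi_y,q^3)$. Those in $X_v$ therefore contribute at least $q^3/4$. Multiplying by $w_x$ and summing, the remaining sites have total weight at most

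$$\frac4{q^3}\sum_{y\in X_v}\min(\Phi_y,q^3)\,k_y(W)\le CMQq^{-9/4}W^{2/3}+\frac{C\sqrt M}{v}\Big(\sum_{y\in X_v}\Phi_y^2\Big)^{1/2},$$

by (22) and (23). The first term is at most $CMQ^{1/3}q^{-3/4}$. By (24), the second is at most $CMQ^{1/2}v^{-9/8}\le CMq^{-3/4}$.

Finally, (22) and (24) give

$${\rm vol}(X_q)\le C\sum_{x\in X_q}w_x+CMQ^{1/2}q^{-9/8}.$$

Altogether $Q\le CQ^{1/2}$, so $Q\le C$. Hence $|X_q|\le CMq^{-9/4}$ and $\Phi^2$ is UI. Together with (15), this proves the non-localization statement.

### C. Extended condensation

We use the giant-component and stability theorems of Bollobás, Janson and Riordan [16, Sections 3.1 and 3.2]. For the Chung-Lu graph on $n$ sites they give the following. If

$$\kappa\int_0^1s^{-2/\tau}ds>1,$$

possibly with an infinite integral, there is $\delta>0$ such that whp the deletion of any $\delta n$ sites and $\delta n$ links leaves a component of at least $\delta n$ sites. The graph has $O(n)$ links. After decreasing $\delta$, it is therefore whp $\delta$-robust, and remains so when any $\delta n$ sites are deleted.

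For $\gamma>3$ the condition reads $\kappa(\gamma-1)>\gamma-3$. Theorem 2(b) then gives condensation at large $f$.

For $\gamma\le3$, consider the first $n=\lfloor\epsilon M\rfloor$ sites. Among them $p_{xy}\ge\min(1,\kappa/\sqrt{xy})$. They thus contain a copy of the $n$-site graph with $\tau=2$, whose robustness constant $\delta$ does not depend on $\epsilon$.

The numbers of links from these sites to the other $M-n$ sites are independent. Each dominates a binomial variable of mean $(1-\epsilon)\kappa/\sqrt\epsilon$. Given $K$, for small $\epsilon$ whp all but $\delta n$ of them have degree at least $K^3$, and hence $\Phi\ge K$. Deleting the exceptions verifies the hypothesis of Theorem 2(b). Since all constants involved are uniform for $T\le T_0$, this proves (ii).

### D. Absence of condensation for $\gamma>3$

Apply (6) and (9) at a site with $\rho_x\le f$. With an absolute constant $C$,

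$$\lambda\ge T\ln(1+1/f)-CU(1+f).$$

Thus $\lambda$ exceeds any given $\lambda_1$ when $T$ is large or $f$ is small. It remains to bound the path sum in Theorem 1(c).

Define

$$\Psi_z=\sup_v\,(1+k_v)^{2^{-d(z,v)}} .$$

For $y\sim z$ we have $\Psi_y\le\Psi_z^2$, and also $1+k_z\le\Psi_z$. So $1+A\Psi\le\Psi^3$, and (3) gives $\Phi\le\Psi$.

Seen from a uniformly chosen site, the graph converges locally to a branching tree [17, Chapter 3]. The root has a weight with law $\mathsf P(w>s)=s^{-\tau}$, $s\ge1$. The weights of the children of a site of weight $w$ form a Poisson process of intensity $\kappa ww'\,\mathsf P(dw')$.

**The path sum on the tree.** Let $z_0,\dots,z_\ell$ be a path from the root. Let $Y_i$ be the supremum of $(1+k_v)^{2^{-d(z_i,v)}}$ over the sites $v$ whose nearest point on the path is $z_i$. Then $\Psi_{z_j}\le\max_iY_i^{2^{-|i-j|}}$, and so

$$\prod_j\Psi_{z_j}\le\prod_iY_i^3 .$$

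In the Mecke formula for the expected sum over paths, the subtrees hanging from the $z_i$ are independent branching trees. If $z_i$ has weight $w$, the expected sum of $1+k_v$ at depth $d$ in its subtree is at most $wC^{d+1}$, because $\tau>2$. For $h\ge2$, Markov's inequality gives

$$\mathbb P(Y_i>h)\le\sum_{d\ge0}wC^{d+1}h^{-2^d}\le Cw/h .$$

Fix $s>0$ with $3s<\min(1,\tau-2)$. Then $\mathbb EY_i^{3s}\le Cw^{3s}$. Each site of the path thus contributes at most a factor $C\int w^{2+3s}\,\mathsf P(dw)<\infty$. Hence $\mathbb E\sum_\pi\prod_{z\in\pi}\Psi_z^s\le C^\ell$ for $\ell\ge1$.

**Transfer to the finite graph.** Let $x$ be a uniform site. The expected number of self-avoiding paths of $d$ links from $x$ is at most $C^d$. Extending a geodesic by one link shows that

$$\mathbb E\sum_{v:\,d(x,v)=d}(1+k_v)\le C^{d+1}.$$

The probability that some $v$ at distance $d>R$ has $1+k_v>2^{2^{d-\ell}}$ therefore tends to zero as $R\to\infty$, uniformly in $M$. Outside this event, restricting the supremum in $\Psi_z$ to $d(x,v)\le R$ changes it by at most a factor two on every path $\pi$. The restricted path sum is a local quantity. Local convergence and Markov's inequality give

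$$\limsup_{M\to\infty}\mathbb P\Big(\sum_\pi\prod_{z\in\pi}\Phi_z^s>C_2^\ell\Big)\le2^{-\ell},$$

with $C_2\ge1$ depending only on $\kappa$ and $\gamma$.

Use Theorem 1(c) with $\epsilon=1/(2C_2)$. Two uniform sites are whp at distance at least $\ell$. So $\Gamma_{xy}\le CT\Phi_x\Phi_y2^{-\ell}$, except for an expected fraction $2^{-\ell}+o(1)$ of the pairs. For all pairs, $\Gamma_{xy}\le CT\Phi_x\Phi_y$ by (19).

Letting $\ell\to\infty$, the block of $\Gamma$ on $\{\Phi\le K\}$ has Hilbert-Schmidt norm $o(M)$ in probability. By IV.B, the complementary diagonal block has trace at most $CMK^{-1/4}$. The norm of a positive matrix is at most the sum of the norms of its two diagonal blocks. Letting $K\to\infty$ gives $\nu\to0$ and completes the proof of (iii).

### E. Complete condensation for $\gamma<7/3$

Now $D(W)=W^{2-\tau}$ with $1<\tau<4/3$. We use Section III with $\lambda_0=1$. Let

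$$B_W=\{x:w_x\ge W\},\qquad W_0=\sqrt{M/\kappa},\qquad D_0=D(W_0).$$

The set $B_{W_0}$ is a clique with a number of sites of order $D_0$. Two further properties hold whp.

- For $1\le W\le W_0$, every site $x$ has at least $c\min(w_x,W)W^{1-\tau}-C\ln M$ neighbours in $B_W$. This follows from Chernoff's bound at dyadic values of $W$.
- If $W$ is at least a fixed positive power of $M$, the restriction of $A$ to $\{w\le W\}$ has norm at most $CD(W)$. This is the Schur test with the vector $w_x+D(W)$, using (22) and $W\ln M\le D(W)^2$.

The rest of the argument is deterministic.

**Step 1: $\lambda_+=o(D_0)$.** Suppose that $\lambda\ge\epsilon D_0$. Choose $W$ of order $W_0$ such that $tA$ restricted to $\{w\le W\}$ has norm at most $\lambda/2$. The number $\mathcal N$ of remaining links is $O(M^{(3-\tau)/2})$. Summing (5), and applying Hölder's inequality to those links,

$$\lambda fM+U\sum\rho_x^2\le TM+\tfrac12\lambda fM+t(2\mathcal N)^{3/4}\Big(\sum\rho_x^2\Big)^{1/2}.$$

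Hence $\lambda\le C+C\mathcal N^{3/2}/M=O(M^{(5-3\tau)/4})$. This is $o(D_0)$ because $\tau>1$, a contradiction.

**Step 2: the clique is coherent.** Test (7) on the indicator of the less occupied half of the clique. By Step 1, every site of the other half has $r\ge cD_0$. Fix a site $o$ in that half. By (10), $\|u_y-u_o\|\le CD_0^{-1/16}$ for all $y$ in that half.

High occupation propagates by the following rule. Given $c_2>0$, let $c_1>0$ be small enough, and let $c_1D\ge\max(\lambda,16)$. If $x$ has at least $c_2D$ neighbours $y$ with $r_y\ge c_1D$ and $\|u_y-u_o\|\le1/2$, then $r_x\ge c_1D$. Indeed, (14) and (16) give

$$c_2D\sqrt{c_1D}\le C(\lambda_++r_x)\sqrt{r_x},$$

so $r_x<c_1D$ would imply $c_2\le2Cc_1$. Once $r_x\ge c_1D$ is known, (10) gives $\|u_x-u_y\|\le C(c_1D)^{-1/16}$.

With $D=D_0$, the rule shows that the whole clique has $r\ge c_1D_0$ and $\|u_x-u_o\|\le CD_0^{-1/16}$.

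**Step 3: $\lambda$ grows as a power of $M$.** Since $\tau<4/3$, we can choose $\theta\in(\tau-1,1/3)$, and then $j$ with $\theta^j<3^{-j-1}$. Suppose that $\lambda\le M^{3^{-j-2}}$.

Put $W_i=W_0^{\theta^i}$. For $i<j$, every site of $B_{W_{i+1}}$ has a neighbour in $B_{W_i}$, because $\theta+1-\tau>0$. On the clique, $r\ge M^{1/3}$. By (17) and induction, $r\ge cM^{3^{-i-1}}$ on $B_{W_i}$ for $i\le j$. But $|B_{W_j}|\ge cM^{1-\theta^j}$, which contradicts $\sum r_x=(1+f)M$. Therefore $\lambda\ge M^c$.

Taking $K=\lambda^{1/4}$ in (20) shows that all but $o(M)$ bosons lie on $o(M)$ sites. It remains to prove that they occupy one orbital.

**Step 4: a larger coherent set.** We descend through layers of decreasing weight, as in the study of distances in these graphs [15]. Apply the rule of Step 2 to $W=W_0/2,W_0/4,\dots$, for as long as $D(W)\ge C_3\lambda$, with $C_3$ large. Each site of $B_W$ has at least $c_2D(W)$ neighbours in $B_{2W}$.

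There are $O(\ln M)$ steps, and each adds at most $C\lambda^{-1/16}$ to $\|u_x-u_o\|$. We end with a connected set $B=B_{W_*}$, where $D(W_*)$ is of order $\lambda$, such that

$$\epsilon_M:=\max_{x\in B}\|u_x-u_o\|\to0 .$$

For large $C_3$, every site of $B$ has at least $2\lambda/t$ neighbours in $B$.

**Step 5: the condensate orbital.** Let $\phi\ge0$ minimize the Gross-Pitaevskii functional $\lambda\|\phi\|^2-t(\phi,A\phi)+U\sum\phi_x^4$. Put

$$h=\lambda+2U\phi^2-tA ,$$

so that $h\phi=0$. On each component of the graph, $\phi$ is either strictly positive or zero. In the first case $h\ge0$ by Perron-Frobenius, and in the second by minimality.

The form of $\lambda-tA$ is negative on the indicator of $B$, so $\phi>0$ on the component containing $B$. Evaluating $h\phi=0$ where $\phi$ is smallest on $B$ gives

$$2U\phi_x^2\ge\lambda\qquad(x\in B).\tag{25}$$

Completing the square in (1),

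$$\tilde H:=H+U\sum_x\phi_x^4=\sum_{x,y}h_{xy}a_x^\dagger a_y+U\sum_x(n_x-\phi_x^2)^2 .$$

The coherent state with amplitudes $\phi$ shows that ${\rm Tr}\,e^{-\beta\tilde H}\ge e^{-\beta U\|\phi\|^2}$. Dropping the first term gives ${\rm Tr}\,e^{-\beta\tilde H/2}\le C^M$. Jensen's inequality for $\langle e^{\beta\tilde H/2}\rangle$ then gives $\langle\tilde H\rangle\le2U\|\phi\|^2+CM$. Also $\|\phi\|^2\le fM+(M\langle\tilde H\rangle/U)^{1/2}$. Combining the two,

$$\|\phi\|^2\le CM,\qquad\langle\tilde H\rangle\le CM .\tag{26}$$

**Step 6: a gap outside $B$.** We claim that

$$(g,hg)\ge c\lambda\|g\|^2\qquad\text{whenever }g=0\text{ on }B.\tag{27}$$

Choose a constant $\epsilon>0$ such that $tA$ restricted to $\{w\le\epsilon W_*\}$ has norm at most $\lambda/4$. Let $\Lambda=\{x:\epsilon W_*<w_x<W_*\}$. Outside $B$, the norm of $tA$ is $O(\lambda)$. Splitting $g$ into its parts on and off $\Lambda$ gives

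$$(g,hg)\ge\tfrac12\lambda\|g\|^2+\sum_{x\in\Lambda}(2U\phi_x^2-C_4\lambda)g_x^2 .\tag{28}$$

On the component containing $B$, the form of $h$ equals

$$t\sum_{\text{links }xy}\phi_x\phi_y\,(g_x/\phi_x-g_y/\phi_y)^2 .$$

Each site of $\Lambda$ has at least $c\lambda$ neighbours in $B$. Keeping only these links and using (25),

$$(g,hg)\ge c\lambda^{3/2}\sum_{x\in\Lambda}g_x^2/\phi_x .$$

The negative terms in (28) have $\phi_x\le C\sqrt\lambda$, so their total size is at most $C(g,hg)$. This proves (27).

**Step 7: conclusion.** Put $\xi_x=a_x\omega^{1/2}-\phi_xu_o$ and $\sigma_x=\|\xi_x\|$. Since $h\phi=0$ and the off-diagonal entries of $h$ are nonpositive,

$$(\sigma,h\sigma)\le\sum_{x,y} h_{xy}(\xi_x,\xi_y)=\sum_{x,y} h_{xy}\Gamma_{xy}\le CM .$$

Let $g=(\sigma-\epsilon_M\phi)_+$. The same two properties, together with $h\ge0$, give $(g,hg)\le(\sigma,h\sigma)\le CM$. On $B$,

$$g_x^2\le\|(a_x-\phi_xE_x)\omega^{1/2}\|^2\le\langle(n_x-\phi_x^2)^2\rangle/\phi_x^2 .$$

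By (25) and (26), the restriction $g_B$ of $g$ to $B$ satisfies $(g_B,hg_B)\le CM$ and $\lambda\|g_B\|^2\le CM$. Applying (27) to $g-g_B$, we find $\|g\|^2\le CM/\lambda$. Hence

$$\|\sigma\|\le\|g\|+\epsilon_M\|\phi\|=o(\sqrt M).$$

The triangle inequality gives $\sqrt{fM}\le\|\phi\|\,\|u_o\|+\|\sigma\|$. So the occupation of the orbital $\phi/\|\phi\|$ satisfies

$$\frac{\sqrt{(\phi,\Gamma\phi)}}{\|\phi\|}=\frac{\big\|\sum_x\phi_xa_x\omega^{1/2}\big\|}{\|\phi\|}\ge\|\phi\|\,\|u_o\|-\|\sigma\|\ge\sqrt{fM}-2\|\sigma\| .$$

Thus $\nu\to1$, and the condensate occupies the Gross-Pitaevskii ground state. This proves (i). ∎

## V. Condensation on graphs: further examples

**Bounded degrees.** On the comb and the other bounded-degree graphs of [1], $\Phi$ is bounded. By Theorem 1(a), so is the density, for any fixed $U>0$ and $f$. As one expects, the backbone can no longer hold a finite fraction of the bosons.

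**A single hub.** Take a bounded-degree graph and add one site linked to $k=o(M)$ others, with $k\to\infty$. Equation (2) gives $\Phi\ge k^{3/8}$ at the hub and $\Phi\ge k^{1/8}$ at its neighbours. The function $Ck^{(3/8)3^{-d}}$, with $d$ the distance from the hub, is a supersolution, and so it bounds $\Phi$ by (3).

The neighbours therefore contribute an amount of order $k^{5/4}$ to $\sum\Phi_x^2$. The other sites where $\Phi>2C$ lie within distance $O(\ln\ln k)$ of the hub and contribute $o(k^{5/4})$. By Theorem 2(a), the gas is localized if and only if

$$\limsup k/M^{4/5}>0 .$$

In the free gas, a hub of large fixed degree already creates a hidden state.

**Erdős-Rényi graphs.** The arguments of IV.A, IV.B and IV.D apply unchanged to the weights $w_x\equiv1$, and so does the stability theorem used in IV.C. For mean degree $\kappa>1$ and any $t,U,T>0$, there is therefore BEC at large filling and none at small filling.

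## VI. Concluding remarks

For interacting bosons, the counterpart of the hidden spectrum is the failure of $\Phi^2$ to be uniformly integrable. On sparse networks this condition is necessary and sufficient for localization, and it involves none of $t,U,T,f$.

On scale-free graphs, the exponent $7/3$ comes from a balance between two effects. Along a chain of hubs, degrees grow as $k\mapsto k^{1/(\gamma-2)}$. Repulsion passes on only the cube root of an amplitude at each step. The two powers cancel at $\gamma=7/3$.

Several questions remain. Theorem 2(b) does not decide BEC on finite-dimensional lattices, which contain no large robust subgraphs. For $\gamma>3$ we have not shown that the transition occurs at a single critical filling, nor settled the zero-temperature prediction of [5]. We have also left out the nearest-neighbour repulsion that appears in the Josephson Hamiltonian of [1].
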